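\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\operatorname{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Correct solvability with best constants]
{An explicit criterion with best constants for correct solvability in $L_p(\mathbb R)$ of a general Sturm--Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
$$-(r(x)y'(x))'+q(x)y(x)=f(x),\quad x\in\R,$$
where $r>0$ and $1/r$, $q$ are locally integrable. For $q\ge0$, with no further condition on the coefficients, we give an explicit criterion for correct solvability in $L_p(\R)$ for every $p\in[1,\infty]$. The norm $N_p$ of the inverse operator satisfies
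$$M\le N_p\le(1+pp')M\quad(1<p<\infty),\qquad M_1\le N_1\le 2M_1,$$
where $M$ and $M_1$ are suprema of explicit expressions in $r$ and $q$. All four constants are best possible. We also estimate $N_p$ from both sides with constants independent of $p$, and we obtain explicit criteria, for all $p\in[1,\infty)$, for complex potentials with $\Re q\ge0$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the equation
\begin{equation}\label{eq}
-(r(x)y'(x))'+q(x)y(x)=f(x),\quad x\in\R,
\end{equation}
with $f\in L_p:=L_p(\R)$, $p\in[1,\infty]$. Our standing assumption is
\begin{equation}\label{std}
r>0,\quad \frac1r\in L_1^{\loc}(\R),\quad q\in L_1^{\loc}(\R),\quad \Re q\ge0 .
\end{equation}
The classical case is that of a real potential $q\ge0$.

A solution of \eqref{eq} is a function $y$ such that $y$ and $ry'$ are locally absolutely continuous and \eqref{eq} holds almost everywhere. As in \cite{CS09}, the equation is called correctly solvable in $L_p$ if
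\begin{enumerate}
\item[I)] each $f\in L_p$ admits exactly one solution $y\in L_p$;
\item[II)] this solution satisfies $\|y\|_p\le c(p)\|f\|_p$, with $c(p)$ independent of $f$.
\end{enumerate}
Let $N_p$ be the least such $c(p)$, and put $N_p=\infty$ if I) or II) fails. Thus $N_p$ is the norm of the inverse of the maximal Sturm--Liouville operator in $L_p$. Our aim is to express $N_p$ through $r$ and $q$ as precisely as possible. We write $p'$ for the conjugate exponent.

For $q\ge0$ the question on I)--II) was studied by Chernyavskaya and Shuster. They answered it for $r\equiv1$ in \cite{CS02}. In \cite[Theorem 1.8]{CS09} they gave a criterion for $p\in(1,\infty)$ under either of the conditions
\begin{gather}
\int_{-\infty}^0\frac{dt}{r(t)}=\int_0^\infty\frac{dt}{r(t)}=\infty,\label{old1}\\
\lim_{|d|\to\infty}\int_{x-d}^x\frac{dt}{r(t)}\cdot\int_{x-d}^xq(t)\,dt=\infty,\quad x\in\R.\label{old2}
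\end{gather}
That criterion is stated through implicit functions of Otelbaev type. The case $p=1$ was treated in \cite{CS18} under \eqref{old2}. In \cite[Theorem 3.12]{CS22}, for $p\in(1,\infty)$, condition \eqref{old2} was replaced by the existence of a principal fundamental system of solutions, and the criterion is then stated in terms of these solutions.

For $p=2$ and $q\ge0$ the problem is close to that of inequalities with three weights. These were characterized by Oinarov \cite{O}, Prokhorov and Stepanov \cite{PS}, and Maz'ya \cite{Maz} (see also \cite{CM}). For $p=2$ and $q\equiv0$, Chen \cite{Ch} gave an explicit two-sided estimate with the factor $4$. To our knowledge, the best factor has not been found before in the presence of a potential.

We now state our results. Put $R(a,b)=\int_a^bdt/r(t)$, and for $q\ge0$ let
\begin{equation}\label{M}
M=\sup_{a<x\le z<b}\ \frac{z-x}{\dfrac1{R(a,x)}+\displaystyle\int_a^bq(t)\,dt+\dfrac1{R(z,b)}}.
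\end{equation}
The main result is the following.

\begin{thm}\label{T1}
Let $q\ge0$ and $p\in(1,\infty)$. Equation \eqref{eq} is correctly solvable in $L_p$ if and only if $M<\infty$. Moreover,
\begin{equation}\label{main}
M\le N_p\le(1+pp')M.
\end{equation}
For every $p$, each of the two inequalities is an equality for suitable $r$ and $q$ with $M<\infty$.
\end{thm}

\begin{remark}
Neither \eqref{old1} nor \eqref{old2} is assumed. For $p=2$ the theorem places the bottom of the spectrum between $1/(5M)$ and $1/M$. The quantity \eqref{M} is of the type used by Maz'ya. For $p=2$ the qualitative part of the theorem can be derived from \cite{Maz,CM} by a change of variable, and our Lemma~\ref{level} is a variant of his conductor method. What is new in Theorem~\ref{T1} is the estimate \eqref{main} with its best constants.
\end{remark}

The endpoints need another quantity. For $a<x\le z<b$, define the \emph{trapezoid} $g$ by
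$$
g(t)=\frac{R(a,t)}{R(a,x)}\ \text{ on }[a,x],\qquad g(t)=1\ \text{ on }[x,z],\qquad g(t)=\frac{R(t,b)}{R(z,b)}\ \text{ on }[z,b],
$$
and $g=0$ outside $[a,b]$. If $z=x$, we call $g$ a \emph{tent}. Put
$$\varkappa(g)=\int r g'^2=\frac1{R(a,x)}+\frac1{R(z,b)}.$$
For $q\ge0$ and $p\in[1,2]$ let
\begin{equation}\label{Mp}
M_p=\sup_{g\text{ a tent}}\frac{\int g^p}{D(g)},\qquad D(g)=\varkappa(g)+\int qg .
\end{equation}

\begin{thm}\label{T2}
Let $q\ge0$. Equation \eqref{eq} is correctly solvable in $L_1$ if and only if $M_1<\infty$. Moreover,
\begin{equation}\label{end}
M_1\le N_1\le2M_1,
\end{equation}
and both constants are best possible. The equation is correctly solvable in $L_\infty$ if and only if $M_1<\infty$ and
\begin{equation}\label{fel}
\int_0^\infty\frac1{r(t)}\int_0^tq(\xi)\,d\xi\,dt=\int_{-\infty}^0\frac1{r(t)}\int_t^0q(\xi)\,d\xi\,dt=\infty .
\end{equation}
In that case $N_\infty=N_1$.
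\end{thm}

The factor $1+pp'$ is unbounded as $p\to1$ or $p\to\infty$. The quantities $M_p$ determine $N_p$ uniformly in $p$.

\begin{thm}\label{T3}
Let $q\ge0$ and $p\in(1,2]$. Then $N_{p'}=N_p$ and
$\ \frac14M_p\le N_p\le6M_p$.
\end{thm}

We turn to complex potentials. Here $q$ cannot simply be replaced by $|q|$, because its imaginary part may oscillate (see Example~\ref{E4}). For the related problem of compactness of the resolvent, this effect was exhibited by Tumanov \cite{T}. As in the work of Maz'ya and Verbitsky \cite{MV} on form boundedness, we measure $q$ through the square of its primitive. Put $V(t)=\int_0^tq$ and
$$
\Omega(a,b)=\min_{c\in\mathbb C}\int_a^b\frac{|V(t)-c|^2}{r(t)}\,dt,\qquad
\widetilde M=\sup_{a<x\le z<b}\ \frac{z-x}{\dfrac1{R(a,x)}+\Omega(a,b)+\dfrac1{R(z,b)}}.
$$

\begin{thm}\label{T4}
Assume only \eqref{std}, and let $p\in(1,\infty)$. Equation \eqref{eq} is correctly solvable in $L_p$ if and only if $\widetilde M<\infty$. Moreover, with an absolute constant $C$,
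$$C^{-1}\widetilde M\le N_p\le Cpp'\,\widetilde M.$$
\end{thm}

For a tent $g$ with nodes $a<x<b$, put
$$
\Theta(t)=\frac1{g(t)^2}\int_a^tg^2\Im q\quad(a<t<x),\qquad
\Theta(t)=-\frac1{g(t)^2}\int_t^bg^2\Im q\quad(x<t<b),
$$
$$
\widetilde D(g)=\varkappa(g)+\int_a^b g\Big(\Re q+\frac{\Theta^2}r\Big)+\Big|\int_a^b g^2\Im q\Big|,\qquad
\widetilde M_1=\sup_{g\text{ a tent}}\frac{\int g}{\widetilde D(g)} .
$$
For real $q$ we have $\widetilde M_1=M_1$.

\begin{thm}\label{T5}
Assume only \eqref{std}. Equation \eqref{eq} is correctly solvable in $L_1$ if and only if $\widetilde M_1<\infty$. Moreover, $\frac14\widetilde M_1\le N_1\le116\widetilde M_1$.
\end{thm}

The next two corollaries extend to complex potentials the alternative in \cite[Theorem 1.8]{CS09} and, for $p\in(1,\infty)$, the criterion of \cite{CS02}.

\begin{cor}\label{C1}
Under \eqref{std}, equation \eqref{eq} is correctly solvable in $L_p$ either for all $p\in(1,\infty)$ or for none of them. This is false if $q$ is allowed to take values on any one ray from the origin into the half-plane $\Re\zeta<0$.
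\end{cor}

\begin{cor}\label{C2}
Let $r\equiv1$ and $p\in(1,\infty)$. Under \eqref{std}, equation \eqref{eq} is correctly solvable in $L_p$ if and only if $\inf_{x\in\R}\Omega(x-d,x+d)>0$ for some $d>0$.
\end{cor}

\begin{remark}
We do not claim that the constants in Theorems \ref{T3}--\ref{T5} are optimal, and we treat $p=\infty$ only for real $q$. Standard facts are collected in \S2, and the proofs are given in \S3. The examples of \S4 establish the optimality assertions in Theorems \ref{T1} and \ref{T2} and in Corollary \ref{C1}.
\end{remark}

\section{Preliminaries}

Solutions of \eqref{eq} with $f=0$ are called homogeneous solutions. On any interval they form a two-dimensional space (see \cite{Z}). We shall use the following form of the maximum principle.

\begin{lem}\label{max}
Let $\lambda\ge0$, and let $w$ solve $-(rw')'+(q+\lambda)w=f$ on $J$. Suppose that either $J=\R$ and $w\in L_p$ for some $p<\infty$, or $J$ is a finite segment and $w$ vanishes at its ends.
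\begin{enumerate}
\item[a)] If $f=0$, then $w=0$.
\item[b)] If $\lambda>0$ and $|f|\le1$, then $|w|\le1/\lambda$.
\item[c)] If $q\ge0$, $f\ge0$ and $w$ is real, then $w\ge0$. On a segment it is enough that $w\ge0$ at the ends.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be real, let $(rU')'\ge0$ a.e.\ on $\{U>c\}$, and let $U(x_0)>c$. If $(rU')(x_0)\ge0$, then $rU'$ stays nonnegative to the right of $x_0$, so $U\ge U(x_0)$ there. Otherwise $U\ge U(x_0)$ to the left of $x_0$. For a) and b), apply this to $U=|w|^2$ with $c=0$ and $c=\lambda^{-2}$ respectively, using
$$(rU')'=2r|w'|^2+2(\Re q+\lambda)|w|^2-2\Re(f\bar w).$$
For c), take $U=-w$ and $c=0$.
\end{proof}

By a), a solution in $L_p$ is unique if $p<\infty$. Also, the Dirichlet problem for \eqref{eq} on $J_n=[-n,n]$ has a unique solution $G_nf$. The operator $G_n$ has the kernel
$$G_n(x,t)=u(\max\{x,t\})\,v(\min\{x,t\}),$$
where $u,v$ are homogeneous solutions with $v(-n)=u(n)=0$ and $r(v'u-u'v)=1$. Let $K_p$ be the supremum over $n$ of the norms of $G_n$ in $L_p(J_n)$. The kernel is symmetric, so duality and the Riesz--Thorin theorem give
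\begin{equation}\label{RT}
K_p=K_{p'},\qquad K_2\le K_p\le K_1,\qquad p\in[1,\infty].
\end{equation}
If $q\ge0$, we may take $u,v$ positive inside $J_n$, with $u$ decreasing and $v$ increasing. Then $G_n(x,t)\ge0$, the norms may be computed on functions $f\ge0$, and
\begin{equation}\label{tors}
K_1=K_\infty=\sup_n\max_{J_n}G_n1.
\end{equation}

Finally, let $g$ be a tent with nodes $a<x<b$, and let $w$ solve \eqref{eq} on $[a,b]$. Integration by parts gives
\begin{equation}\label{id}
\int gf=\frac{w(x)-w(a)}{R(a,x)}+\frac{w(x)-w(b)}{R(x,b)}+\int qgw .
\end{equation}

\section{Proofs}

We begin with three lemmas. The first reduces the problem to finite segments.

\begin{lem}\label{red}
Let $p\in[1,\infty]$.
\begin{enumerate}
\item[1)] If $K_p<\infty$, then for each $f\in L_p$ equation \eqref{eq} has a solution with $\|y\|_p\le K_p\|f\|_p$. Hence $N_p\le K_p$ for $p<\infty$.
\item[2)] If $q\ge0$, then $K_p\le N_p$. Hence $N_p=K_p$ for $q\ge0$ and $p<\infty$.
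\end{enumerate}
\end{lem}

\begin{proof}
1) Put $y_n=G_nf$. For fixed $m$, the differences $y_n-y_m$, $n\ge m$, are homogeneous solutions on $J_m$, and they are bounded in $L_p(J_m)$. They lie in a two-dimensional space. By a diagonal argument, a subsequence of $\{y_n\}$ converges locally uniformly to a solution $y$ of \eqref{eq}. The bound for $\|y\|_p$ passes to the limit.

2) We may assume $N_p<\infty$. Let $p<\infty$ and $0\le f\in L_p$. The solution $y\in L_p$ is real by uniqueness. Lemma~\ref{max}\,c) gives first $y\ge0$ and then $0\le G_nf\le y$ on $J_n$. Thus $K_p\le N_p$.

Let $p=\infty$, and let $y$ be the bounded solution for $f\equiv1$. By Lemma~\ref{max}\,c), the functions $G_n1$ increase with $n$ and do not exceed $y+\|y\|_\infty$. As in part 1), their limit is a bounded solution, so it equals $y$. By \eqref{tors}, $K_\infty\le\|y\|_\infty\le N_\infty$.
\end{proof}

\begin{lem}\label{level}
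Let $F\ge0$ be continuous on $J_n$, vanish at $\pm n$, and be locally absolutely continuous on $\{F>0\}$. Let $k\ge0$ be locally integrable on $\{F>0\}$. Suppose that
\begin{equation}\label{hyp}
z-x\le A\Big(\frac1{R(a,x)}+\int_a^bk+\frac1{R(z,b)}\Big)
\end{equation}
whenever $a<x\le z<b$ and $F>0$ on $[a,b]$. Then for every $\sigma\in(0,1)$,
\begin{equation}\label{lev}
\int F\le A\Big(\frac1{1-\sigma}\int_{\{F>0\}}\frac{rF'^2}F+\frac1\sigma\int_{\{F>0\}}kF\Big).
\end{equation}
\end{lem}

\begin{proof}
Fix $\tau>0$. Let $(a,b)$ be a component of $\{F>\sigma\tau\}$ which meets $\{F\ge\tau\}$. Let $x$ and $z$ be its first and last points with $F\ge\tau$. Then $F(a)=F(b)=\sigma\tau$, $F(x)=F(z)=\tau$, and $\sigma\tau<F<\tau$ on $(a,x)\cup(z,b)$. By Schwarz's inequality,
$$(1-\sigma)^2\tau^2\le R(a,x)\int_a^xrF'^2,\qquad(1-\sigma)^2\tau^2\le R(z,b)\int_z^brF'^2 .$$
Insert these bounds into \eqref{hyp} and sum over the components. We obtain
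$$\operatorname{meas}\{F\ge\tau\}\le A\Big(\frac1{(1-\sigma)^2\tau^2}\int_{\{\sigma\tau<F<\tau\}}rF'^2+\int_{\{F>\sigma\tau\}}k\Big).$$
Now integrate over $\tau\in(0,\infty)$. Since $\int_F^{F/\sigma}\tau^{-2}d\tau=(1-\sigma)/F$ and $\int_0^{F/\sigma}d\tau=F/\sigma$, Tonelli's theorem gives \eqref{lev}.
\end{proof}

The third lemma is the usual Stroock--Varopoulos computation.

\begin{lem}\label{energy}
Let $p\in(1,\infty)$, $f\in L_p(J_n)$, $y=G_nf$, $F=|y|^p$ and $E=\|f\|_p\|y\|_p^{p-1}$. Then, with integrals taken over $\{y\ne0\}$,
$$\frac1{pp'}\int\frac{rF'^2}F+\int F\Re q\le E,\qquad\int r|y'|^2|y|^{p-2}\le p'E .$$
\end{lem}

\begin{proof}
Multiply \eqref{eq} by $\bar y|y|^{p-2}$, integrate by parts over a segment inside a component of $\{y\ne0\}$, and take real parts. We have
$$\Re\big(y'(\bar y|y|^{p-2})'\big)=|y|^{p-2}\big(|y'|^2+(p-2)(|y|')^2\big).$$
Since $\big||y|'\big|\le|y'|$, this expression is at least $(p-1)|y|^{p-2}(|y|')^2=F'^2/(pp'F)$. It is also at least $\min\{1,p-1\}|y|^{p-2}|y'|^2$, and $\min\{1,p-1\}\ge1/p'$. The boundary terms are bounded by $|ry'||y|^{p-1}$, so they tend to zero as the segment exhausts the component. It remains to sum over the components and apply H\"older's inequality.
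\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}] \emph{Necessity.}
Let $g$ be a trapezoid supported in $J_n$, and let $w=G_ng$. Write $\mathcal E(\varphi,\psi)=\int(r\varphi'\psi'+q\varphi\psi)$. Then $\mathcal E(g,w)=\|g\|_2^2$ and $\mathcal E(w,w)=\int gw\le K_2\|g\|_2^2$. Schwarz's inequality for $\mathcal E$ yields
$$z-x\le\|g\|_2^2\le K_2\,\mathcal E(g,g)\le K_2\Big(\varkappa(g)+\int_a^bq\Big).$$
By \eqref{RT} and Lemma~\ref{red}, $M\le K_2\le K_p=N_p$.

\emph{Sufficiency.} Let $M<\infty$, and let $y$, $F$, $E$ be as in Lemma~\ref{energy}. Apply Lemma~\ref{level} with $k=q$, $A=M$ and $\sigma=1/(1+pp')$. This gives
$$\|y\|_p^p\le(1+pp')M\Big(\frac1{pp'}\int\frac{rF'^2}F+\int qF\Big)\le(1+pp')M\|f\|_p\|y\|_p^{p-1}.$$
Hence $N_p=K_p\le(1+pp')M$. The cases of equality are Examples \ref{E1} and \ref{E2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Put $w=G_n1$ and $T=\max w$. Since $0\le w\le T$, identity \eqref{id} gives $\int g\le TD(g)$ for every tent supported in $J_n$. Conversely, let $w(x)=T$, and let $(a,b)$ be the component of $\{w>T/2\}$ containing $x$. For the tent with these nodes, \eqref{id} gives $\int g\ge\frac T2D(g)$. In view of \eqref{tors} and Lemma~\ref{red}, this proves \eqref{end}. For optimality see Examples \ref{E1} and \ref{E3}.

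Consider $p=\infty$. By Lemma~\ref{red}, correct solvability holds if and only if $K_\infty=N_1$ is finite and there is no nonzero bounded homogeneous solution. In that case $N_\infty=N_1$. It remains to show that, for $M_1<\infty$, the absence of such solutions is equivalent to \eqref{fel}. The argument is the one used in Feller's classification of boundaries.

\emph{Sufficiency of \eqref{fel}.} Let $y\ne0$ be a real homogeneous solution. It is not constant, because $q\ne0$. Hence $y\cdot ry'\ne0$ at some point $x_0$. After a change of sign and a reflection if necessary, $y(x_0)>0$ and $(ry')(x_0)>0$. For $t\ge x_0$ and some $\delta>0$ we then have
$$(ry')(t)\ge(ry')(x_0)+y(x_0)\int_{x_0}^tq\ge\delta\Big|\int_0^tq\Big|.$$
By \eqref{fel}, $y$ is unbounded.

\emph{Necessity of \eqref{fel}.} Suppose, say, that the first integral in \eqref{fel} is finite. Then $R(0,\infty)<\infty$. This is clear unless $q=0$ a.e.\ on $(0,\infty)$. In the latter case $R(0,\infty)=\infty$ would give $z-1\le M/R(0,1)$ for all $z>1$, whereas $M\le K_2\le K_1<\infty$.

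Let $v_n$ be the homogeneous solution with $v_n(-n)=0$ and $v_n(0)=1$. It is nondecreasing on $[-n,\infty)$, so the sequence is bounded on $[-1,0]$. A subsequence converges to a nondecreasing homogeneous solution $v\ge0$ on $\R$ with $v(0)=1$. For $t>0$,
$$\frac{v'(t)}{v(t)}\le\frac1{r(t)}\Big((rv')(0)+\int_0^tq\Big).$$
The right-hand side is integrable over $(0,\infty)$, so $v$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Lemma~\ref{red} and \eqref{RT}, $N_p=K_p=K_{p'}=N_{p'}$.

\emph{Lower estimate.} Let $K_p<\infty$ and $\lambda=1/(2K_p)$, and let $g$ be a tent supported in $J_n$. Let $w$ solve the Dirichlet problem $-(rw')'+(q+\lambda)w=g^{p-1}$ on $J_n$. By Lemma~\ref{max}, $0\le w\le1/\lambda$. Also $w=G_n(g^{p-1}-\lambda w)\le G_ng^{p-1}$. From \eqref{id} we get
$$\int g^p\le\frac{D(g)}\lambda+\lambda\int gw\le\frac{D(g)}\lambda+\lambda K_{p'}\|g\|_p\|g^{p-1}\|_{p'}=2K_pD(g)+\frac12\int g^p.$$
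Thus $M_p\le4K_p$.

\emph{Upper estimate.} Fix $x\in(-n,n)$, and put $\rho(x)=u(x)v(x)$ and $\gamma(t)=G_n(x,t)/\rho(x)$. We first write $\gamma$ as an average of tents. We have
$$v(t)=\int_{[-n,t)}R(a,t)\,d\nu(a),\qquad d\nu(a)=(rv')(-n)\,d\delta_{-n}(a)+q(a)v(a)\,da.$$
Hence $d\mu_-(a)=R(a,x)\,d\nu(a)/v(x)$ is a probability measure on $[-n,x)$, and
$$\int\frac{d\mu_-(a)}{R(a,x)}=\frac{(rv')(x)}{v(x)}.$$
Define $\mu_+$ on $(x,n]$ in the same way, using $u$. If $g_{ab}$ is the tent with nodes $a,x,b$, then $\gamma=\iint g_{ab}\,d\mu_-(a)\,d\mu_+(b)$. By Jensen's inequality and \eqref{Mp},
$$\int\gamma^p\le M_p\iint D(g_{ab})\,d\mu_-d\mu_+=M_p\Big(\frac{(rv')(x)}{v(x)}-\frac{(ru')(x)}{u(x)}+\int q\gamma\Big)\le\frac{2M_p}{\rho(x)}.$$
In the last step we used $\int_{-n}^xqv\le(rv')(x)$, $\int_x^nqu\le-(ru')(x)$ and $r(v'u-u'v)=1$. Thus
\begin{equation}\label{S}
S_-(x)+S_+(x)\le2M_p,\quad\text{where}\quad S_-(x)=\rho(x)\int_{-n}^x\gamma^p,\quad S_+(x)=\rho(x)\int_x^n\gamma^p.
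\end{equation}

The rest is a standard argument for Hardy inequalities (cf.\ \cite{OK}). For $f\ge0$ write $G_nf=y_++y_-$, where $y_+(t)=v(t)\int_t^nuf$ and $y_-(t)=u(t)\int_{-n}^tvf$. Then
$$y_+(t)^p=p\int_t^n\Big(\frac{v(t)}{v(x)}\Big)^p\rho(x)f(x)y_+(x)^{p-1}dx .$$
Integrating in $t$ gives $\|y_+\|_p^p=p\int S_-fy_+^{p-1}$, so $\|y_+\|_p\le p\|S_-f\|_p$. Likewise $\|y_-\|_p\le p\|S_+f\|_p$. By \eqref{S}, and since $p\le2\le p'$,
$$\|G_nf\|_p\le p\,2^{1/p'}\big(\|S_-f\|_p^p+\|S_+f\|_p^p\big)^{1/p}\le4\sqrt2\,M_p\|f\|_p\le6M_p\|f\|_p.\qedhere$$
\end{proof}

For Theorem~\ref{T4} we need one more lemma.

\begin{lem}\label{dyad}
Let $a<x\le z<b$. Suppose that $q=\Gamma'+h$ on $[a,b]$, where $\Gamma$ is absolutely continuous and $h$ is integrable. Then \eqref{hyp} holds with $k=|\Gamma|^2/r+|h|$ and $A=1440\widetilde M$.
\end{lem}

\begin{proof}
The function $s(t)=R(a,t)$ maps $[a,b]$ homeomorphically onto a segment $[0,\ell]$. Let $\nu$ be the image of the measure $k\,dt$ under $s$, plus atoms of mass $2/R(a,x)$ at $0$ and $2/R(z,b)$ at $\ell$. Its total mass $|\nu|$ is at most twice the bracket in \eqref{hyp}.

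Call a half-open dyadic interval $H\subset\R$ \emph{heavy} if $|H|\nu(H)\ge1/3$. Short intervals are not heavy, so every heavy interval contains a minimal one. The minimal heavy intervals are disjoint, so the sum of $1/|H|$ over them is at most $3|\nu|$. A dyadic interval $H$ and all its ancestors together contribute $2/|H|$ to such a sum. Therefore
$$\sum_{H\text{ heavy}}\frac1{|H|}\le6|\nu|.$$

Call a dyadic interval $I$ \emph{light} if neither $I$ nor its two neighbours of the same length are heavy. Then $|I|\nu(3I)<1$, where $3I$ is the union of these three intervals. Let $\mathcal I$ be the family of light intervals whose parent is not light. Among the dyadic intervals containing a given point, the short ones are light and the long ones are not. So $\mathcal I$ covers $\R$. The parent of $I\in\mathcal I$ is a heavy interval $H$ or a neighbour of one. Each $H$ accounts for at most six such $I$, all of length $|H|/2$. Hence
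\begin{equation}\label{sum}
\sum_{I\in\mathcal I}\frac1{|I|}\le72|\nu|.
\end{equation}

Let $I\in\mathcal I$ meet $s([x,z])$. If $0\in3I$, then $2|I|>R(a,x)$, and the atom at $0$ gives $|I|\nu(3I)>1$, a contradiction. Similarly $\ell\notin3I$. So $3I\subset(0,\ell)$. Let $a'<x'<z'<b'$ be the preimages of the ends of $3I$ and $I$, and let $\eta=\int_{a'}^{b'}k$. Then $\eta<1/|I|$. On $[a',b']$ the function $V-\Gamma$ differs from a constant by at most $\eta$. Therefore
$$\Omega(a',b')\le2\eta+6|I|\eta^2\le8/|I|.$$
By the definition of $\widetilde M$, we get $z'-x'\le10\widetilde M/|I|$. The segments $[x',z']$ cover $[x,z]$, so \eqref{sum} gives $z-x\le720\widetilde M|\nu|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}] \emph{Necessity.}
Let $N_p<\infty$ and $\lambda=1/(3N_p)$. Take a trapezoid $g$, and put
$$f=g^{2(p'-1)},\qquad m=\int g^{2p'}\ge z-x,\qquad\varkappa=\varkappa(g),\qquad\Omega=\Omega(a,b).$$
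By the Neumann series, the equation $-(rw')'+(q+\lambda)w=f$ has a solution with $\lambda\|w\|_p\le\frac12\|f\|_p$. H\"older's inequality gives $\lambda|\int g^2w|\le m/2$, and Lemma~\ref{max} gives $|w|\le1/\lambda$.

Let $X^2=\int rg^2|w'|^2$. Multiplying the equation by $g^2\bar w$, integrating and taking real parts, we get $X^2\le2X\sqrt\varkappa/\lambda+m/\lambda$. Hence
$$X\le2\sqrt\varkappa/\lambda+\sqrt{m/\lambda}.$$
Next multiply the equation by $g^2$. Write $q=W'$, where $W=V-c$ realizes the minimum in $\Omega$. Integration by parts gives
$$m=\lambda\int g^2w+2\int rgg'w'-\int W(2gg'w+g^2w').$$
With $\Delta=\varkappa+\Omega$, Schwarz's inequality now yields
$$\frac m2\le(2\sqrt\varkappa+\sqrt\Omega)X+\frac{2\sqrt{\varkappa\Omega}}\lambda
\le3\sqrt\Delta\,X+\frac\Delta\lambda
\le\frac{7\Delta}\lambda+3\sqrt{\frac{\Delta m}\lambda}\le\frac{16\Delta}\lambda+\frac m4 .$$
Thus $z-x\le m\le192N_p\Delta$, so $\widetilde M\le192N_p$.

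\emph{Sufficiency.} Let $\widetilde M<\infty$, and let $y$, $F$, $E$ be as in Lemma~\ref{energy}. On $\{y\ne0\}$ put $\Gamma=ry'/y$. Then
\begin{equation}\label{ric}
q=\Gamma'+\frac{\Gamma^2}r+\frac fy .
\end{equation}
By Lemma~\ref{dyad}, the hypothesis of Lemma~\ref{level} holds with $A=1440\widetilde M$ and $k=2|\Gamma|^2/r+|f/y|$. By Lemma~\ref{energy},
$$\int\frac{rF'^2}F\le pp'E,\qquad\int kF\le(2p'+1)E .$$
Taking $\sigma=1/2$ in \eqref{lev}, we obtain $\|y\|_p^p\le8App'E$. Hence $N_p\le K_p\le8App'$ by Lemma~\ref{red}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}] \emph{Necessity.}
Let $g$ be a tent with nodes $a<x<b$. The function $\Theta$ is bounded by $\int_a^b|q|$. On $(a,x)$ and on $(x,b)$ it satisfies $(g^2\Theta)'=g^2\Im q$, and
\begin{equation}\label{jump}
\Theta(x-0)-\Theta(x+0)=\int_a^bg^2\Im q .
\end{equation}
Put $\varphi(t)=g(t)\exp\big(i\int_x^t\Theta/r\big)$ on $[a,b]$ and $\varphi=0$ elsewhere. On $(a,x)$ and $(x,b)$, differentiation gives
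$$-(r\varphi')'+q\varphi=(\Re q+\Theta^2/r)\varphi .$$
The function $r\varphi'$ has jumps $j_c$ at the points $c=a,x,b$, and $\sum|j_c|\le2\varkappa(g)+|\int g^2\Im q|$.

We remove these jumps. For small $\varepsilon>0$ let $\psi_c(t)=s(1-s/\varepsilon)^2$ when $t\ge c$ and $s=R(c,t)\le\varepsilon$, and let $\psi_c=0$ elsewhere. Then $0\le\psi_c\le\varepsilon$, and $r\psi_c'$ jumps by $1$ at $c$. To the right of $c$ it is absolutely continuous, with total variation $5/3$. So $\varphi_\varepsilon=\varphi-\sum j_c\psi_c$ is a compactly supported solution of \eqref{eq}. Its right-hand side $f_\varepsilon$ satisfies $\limsup_{\varepsilon\to0}\|f_\varepsilon\|_1\le4\widetilde D(g)$. Since $\|\varphi_\varepsilon\|_1\to\int g$, we get $\int g\le4N_1\widetilde D(g)$.

\emph{Sufficiency.} By Lemma~\ref{red} and \eqref{RT}, it is enough to prove $K_\infty\le116\widetilde M_1$. Let $|f|\le1$, $y=G_nf$, $U=|y|$ and $T=\max U=U(x)>0$. On the component of $\{y\ne0\}$ containing $x$, write $ry'/y=\alpha+i\beta$. Then $\alpha=rU'/U$ and $\alpha(x)=0$. Put $k=\Re q+\beta^2/r$ and $h=2\alpha\beta/r+\Im(f/y)$. By \eqref{ric},
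\begin{equation}\label{ric2}
\alpha'+\frac{\alpha^2}r=k-\Re\frac fy,\qquad\Im q=\beta'+h .
\end{equation}
In particular $(rU')'\ge kU-1$. For $a<x$ in the component, two integrations give
\begin{equation}\label{two}
T-U(a)+\int_a^xR(a,t)k(t)U(t)\,dt\le\int_a^xR(a,t)\,dt .
\end{equation}
The right-hand side is continuous and monotone in $a$. It vanishes at $a=x$ and is at least $T$ at the left end of the component. Choose $a$ so that it equals $T/2$, and write $s=R(a,t)$, $\ell=R(a,x)$. Then \eqref{two} gives
$$U\ge\frac T2\ \text{ on }[a,x],\qquad\int_a^xsk\,dt\le1,\qquad\int_a^xs\Big|\frac fy\Big|\,dt\le1 .$$
Multiply the first equation of \eqref{ric2} by $s$ and integrate. Since $\int_a^xs\alpha'dt=-\log(T/U(a))\ge-\log2$, we get $\int_a^xs\alpha^2dt/r\le3$. Therefore $\int_a^xs|h|\,dt\le2\sqrt3+1\le5$.

Choose $b>x$ in the symmetric way, and let $g$ be the tent with nodes $a,x,b$. On $(a,x)$ we have $g=s/\ell$, and the second equation of \eqref{ric2} gives
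\begin{equation}\label{th}
\Theta(t)=\beta(t)-\frac2{s(t)^2}\int_a^t\frac{s\beta}r\,d\xi+\frac1{s(t)^2}\int_a^ts^2h\,d\xi .
\end{equation}
Regard these terms as functions of $s$, and estimate them in $L_2((0,\ell),s\,ds)$. The first has norm at most $1$. The second equals $-2\int_0^1\tau\beta(\tau s)\,d\tau$, so by Minkowski's inequality its norm is at most $2$. By the same inequality, the norm of the third is at most $2^{-1/2}\int_a^xs|h|\le4$. Hence
$$\int_a^x\frac{g\Theta^2}r\le\frac{49}\ell,\qquad\int_a^xg\Re q\le\frac1\ell,\qquad\int_a^xg=\frac T{2\ell}.$$
Moreover, \eqref{th} and Schwarz's inequality give $|\Theta(x-0)-\beta(x)|\le(\sqrt2+5)/\ell\le7/\ell$.

The corresponding relations hold on $(x,b)$, with $\ell=R(x,b)$ and $\Theta(x+0)$. Using \eqref{jump}, we conclude that $\widetilde D(g)\le58\varkappa(g)$ and $\int g=T\varkappa(g)/2$. Thus $T\le116\widetilde M_1$.
\end{proof}

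\begin{proof}[Proof of Corollary~\ref{C1}]
The quantity $\widetilde M$ does not depend on $p$, so the first assertion follows from Theorem~\ref{T4}. The second is Example~\ref{E5}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}] \emph{Necessity.}
If the infimum is zero for some $d$, then the nodes $x\pm d$, $x\pm d/2$ give $\widetilde M\ge d^2/4$. By Theorem~\ref{T4}, this cannot happen for all $d$.

\emph{Sufficiency.} Let the infimum be $\delta>0$. The function $\Omega$ is superadditive on adjacent intervals. With $\ell=b-a$, the denominator in the definition of $\widetilde M$ is therefore at least $4/\ell+\delta\lfloor\ell/(2d)\rfloor$, while the numerator is at most $\ell$. Hence $\widetilde M\le\max\{d^2,4d/\delta\}$.
\end{proof}

\section{Additional assertions and examples}

The first three examples show that the constants in \eqref{main} and \eqref{end} cannot be improved.

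\begin{example}\label{E1}
Let $r\equiv q\equiv1$. Then $G_n1\le1$, so $N_p\le K_1\le1$ for $p\in[1,\infty)$. Taking $a=x-1$, $b=z+1$ and $z-x\to\infty$ gives $M\ge1$. The tents with nodes $-n,0,n$ give $M_1\ge1$. Thus $M=M_1=N_p=1$, and the lower bounds in \eqref{main} and \eqref{end} are attained.
\end{example}

\begin{example}\label{E2}
Let $r(x)=(1+|x|)^2$ and $q\equiv c\ge0$, and put $\omega=(1+\sqrt c)^2$. We claim that, for $p\in(1,\infty)$,
\begin{equation}\label{ex}
M\le\frac1\omega,\qquad N_p\ge\Big(c+\frac1{pp'}\Big)^{-1}.
\end{equation}
For $0\le z<b$ and $\theta=(1+z)/(1+b)$,
$$\frac1{R(z,b)}+c(1+b)=(1+z)\Big(\frac1{1-\theta}+\frac c\theta\Big)\ge\omega(1+z).$$
Since $\omega\ge c$, it follows that $1/R(z,b)+cb\ge\omega z$. This also holds for $z<0$, because then $cb\ge cz\ge\omega z$. By symmetry, $1/R(a,x)-ca\ge-\omega x$. Adding the two inequalities gives $M\le1/\omega$.

Next let $X=1+|x|$ and $1/p<\gamma<1$. The function $y=X^{-\gamma}-\frac\gamma2X^{-2}$ has $y'(0)=0$ and solves \eqref{eq} with
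$$f=\big(c+\gamma(1-\gamma)\big)X^{-\gamma}-\tfrac\gamma2(c-2)X^{-2}.$$
As $\gamma\downarrow1/p$ we have $\|X^{-\gamma}\|_p\to\infty$, while $X^{-2}\in L_p$. This proves \eqref{ex}.

Now choose $c=(pp')^{-2}$. Then $(c+1/(pp'))^{-1}=(1+pp')/\omega$, and \eqref{ex} together with \eqref{main} gives
$$N_p=(1+pp')M.$$
These coefficients satisfy \eqref{old2}, so the constant is also optimal in the class of \cite{CS09} defined by that condition.
\end{example}

\begin{example}\label{E3}
Let $r\equiv1$ and $0<\varepsilon<1/2$. Let $w$ be the even $2$-periodic $C^1$ function with $w=1-x^2/2$ on $[0,1-\varepsilon]$ and $w''=(1-\varepsilon)/\varepsilon$ on $(1-\varepsilon,1)$. Then $1/2\le w\le1$. Put $q=(1+w'')/w\ge0$, so that $w$ solves \eqref{eq} with $f\equiv1$. The potential vanishes wherever $w>1/2+\varepsilon$. By \eqref{id}, every tent satisfies
$$\int g\le\tfrac12\varkappa(g)+\big(\tfrac12+\varepsilon\big)\int qg.$$
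Hence $M_1\le1/2+\varepsilon$. Condition \eqref{fel} holds, so $N_1=N_\infty\ge\max w=1$. Thus the constant $2$ in \eqref{end} is best possible.
\end{example}

The last two examples concern potentials which are not nonnegative.

\begin{example}\label{E4}
Let $r\equiv1$ and $q(x)=i|x|^\alpha\cos|x|^\beta$, where $\alpha\ge0$ and $\beta>1$. Fix $d>0$. For $|t-x|\le d$ and $x\to+\infty$, integration by parts gives
$$V(t)=c(x)+\frac i\beta\,t^{\alpha-\beta+1}\sin t^\beta+O(x^{\alpha-\beta}).$$
Since $q$ is even, it follows that $\Omega(x-d,x+d)\sim d\beta^{-2}|x|^{2(\alpha-\beta+1)}$ as $|x|\to\infty$. This function of $x$ is continuous and positive. By Corollary~\ref{C2}, the equation is correctly solvable in $L_p$, $p\in(1,\infty)$, if and only if $\beta\le\alpha+1$. With $|q|$ in place of $q$, it is correctly solvable for all these $\alpha$ and $\beta$, by \cite{CS02}.
\end{example}

\begin{example}\label{E5}
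Let $r(x)=(1+|x|)^2$ and $q\equiv\varepsilon\zeta$, where $\Re\zeta<0$ and $\varepsilon>0$ is small. For $q\equiv0$ we have $N_2\le5$ by \eqref{ex} and \eqref{main}. By the Neumann series, the equation is correctly solvable in $L_2$ when $\varepsilon|\zeta|<1/5$.

On each half-line, the homogeneous solutions are spanned by the functions $(1+|x|)^{-\gamma}$ with $\gamma(1-\gamma)+\varepsilon\zeta=0$. The two roots are $-\varepsilon\zeta+O(\varepsilon^2)$ and $1+O(\varepsilon)$, and both have positive real part. So for large finite $p$ all homogeneous solutions belong to $L_p$, and I) fails.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ch} M.-F. Chen, \emph{Basic estimates of stability rate for one-dimensional diffusions}, in: Probability Approximations and Beyond, Lecture Notes in Statistics \textbf{205}, Springer, 2012, 75--99; arXiv:1111.6659.

\bibitem{CS02} N. Chernyavskaya and L. Shuster, \emph{A criterion for correct solvability of the Sturm--Liouville equation in the space $L_p(R)$}, Proc. Amer. Math. Soc. \textbf{130} (2002), 1043--1054.

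\bibitem{CS09} N. Chernyavskaya and L. Shuster, \emph{A criteria for correct solvability in $L_p(\mathbb R)$ of a general Sturm--Liouville equation}, arXiv:0803.0800.

\bibitem{CS18} N. Chernyavskaya and L. Shuster, \emph{Criteria for correct solvability of a general Sturm--Liouville equation in the space $L_1(\mathbb R)$}, Boll. Unione Mat. Ital. \textbf{11} (2018), doi:10.1007/s40574-017-0144-y.

\bibitem{CS22} N. Chernyavskaya and L. Shuster, \emph{Principal fundamental system of solutions, the Hartman--Wintner problem and correct solvability of the general Sturm--Liouville equation}, arXiv:2210.02911.

\bibitem{CM} \c S. Costea and V. Maz'ya, \emph{Conductor inequalities and criteria for Sobolev--Lorentz two-weight inequalities}, arXiv:0804.3051.

\bibitem{Maz} V. Maz'ya, \emph{Conductor inequalities and criteria for Sobolev type two-weight imbeddings}, J. Comput. Appl. Math. \textbf{194} (2006), 94--114.

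\bibitem{MV} V. Maz'ya and I. Verbitsky, \emph{Boundedness and compactness criteria for the one-dimensional Schr\"odinger operator}, in: Function Spaces, Interpolation Theory and Related Topics (Lund, 2000), de Gruyter, 2002, 369--382.

\bibitem{O} R. Oinarov, \emph{On weighted norm inequalities with three weights}, J. London Math. Soc. (2) \textbf{48} (1993), 103--116.

\bibitem{OK} B. Opic and A. Kufner, \emph{Hardy-type Inequalities}, Pitman Research Notes in Mathematics \textbf{219}, Longman, 1990.

\bibitem{PS} D.V. Prokhorov and V.D. Stepanov, \emph{On inequalities with measures of Sobolev type embedding theorems on open sets of the real axis}, Siberian Math. J. \textbf{43} (2002), 694--707.

\bibitem{T} S.N. Tumanov, \emph{On Molchanov's criterion for compactness of the resolvent for a non self-adjoint Sturm--Liouville operator}, arXiv:2402.10577.

\bibitem{Z} A. Zettl, \emph{Sturm--Liouville Theory}, Mathematical Surveys and Monographs \textbf{121}, Amer. Math. Soc., 2005.

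\end{thebibliography}

\end{document}
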